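\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Maximal Induced Chordal, Perfect and $\mathcal F$-free Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph with $n$ vertices and average degree $d$ has an independent set of size $n/(d+1)$, and a graph with maximum degree $d$ splits into $d+1$ independent sets. We determine asymptotically how much both bounds improve when independent sets are replaced by sets with no induced subgraph in $\cF$, for every finite family $\cF$ of connected graphs. The answer depends only on the chordal members of $\cF$. We also solve both problems for chordal graphs and for perfect graphs. Every graph with maximum degree $d$ splits into $(1/4+o(1))d$ induced chordal graphs and into $(1/8+o(1))d$ induced perfect graphs, and both constants are best possible. Finally, we determine the order of magnitude of the largest guaranteed induced chordal subgraph at every density. This is the induced version of a problem of Erd\H{o}s and Laskar.
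\end{abstract}

\section{Introduction}
How large a well-structured piece must a graph contain, given its numbers of vertices and edges? Erd\H{o}s and Laskar \cite{EL} asked this for chordal graphs, in which every cycle of length at least $4$ has a chord. They measured a subgraph by its number of edges. Following work of Erd\H{o}s, Gy\'arf\'as, Ordman and Zalcstein \cite{EGOZ}, their question was answered asymptotically by Gishboliner and Sudakov \cite{GS}. Here we study the induced form of the question, where one counts vertices, and we study it for general hereditary classes. Chordal graphs turn out to govern the general problem as well.

By a {\em class} we mean a family $\cP$ of graphs which contains $K_1$ and is closed under induced subgraphs and disjoint unions. Let $\alpha_\cP(G)$ be the largest size of a set $S$ with $G[S]\in\cP$, and let $\chi_\cP(G)$ be the least number of such sets which partition $V(G)$ (see \cite{BC}). Let $\alpha_\cP(d)$ be the infimum of $\alpha_\cP(G)/v(G)$ over all graphs with {\em average} degree at most $d$. Let $\chi_\cP(d)$ be the maximum of $\chi_\cP(G)$ over all graphs with {\em maximum} degree at most $d$. We say that $\cP$ has {\em capacity} $c\in[1,\infty]$ if
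$$
\lim_{d\to\infty} d\cdot\alpha_\cP(d)=\lim_{d\to\infty}\frac{d}{\chi_\cP(d)}=c .
$$

Edgeless graphs have capacity $1$, by Tur\'an's theorem and greedy colouring. A partition theorem of Lov\'asz \cite{Lovasz} leads to capacity $r+1$ for graphs with maximum degree at most $r$, and forests have capacity $2$ (see \cite{AKS} for an exact result). In all these cases $K_{d+1}$ is extremal. This example is useless once $\cP$ contains large cliques, and then much less is known. For disjoint unions of cliques, $\chi_\cP$ is the subchromatic number of Albertson, Jamison, Hedetniemi and Locke \cite{AJHL}, and Lov\'asz's theorem gives $\chi_\cP(d)\le \lfloor d/2\rfloor+1$. For chordal graphs, and even for perfect graphs, the best published bound we know is $\chi_\cP(d)\le\lceil (d+2)/3\rceil$, which follows from a theorem of Rabern \cite{Rabern}. Our first result finds the right constants.

\begin{theorem}\label{thm:perfect}
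Chordal graphs have capacity $4$, and so do disjoint unions of cliques. Perfect graphs have capacity $8$, and so do line graphs of bipartite graphs.
\end{theorem}

Our main result determines the capacity of every class with finitely many minimal forbidden induced subgraphs. A {\em $k$-partite hypergraph} $T$ consists of disjoint finite sets $V_1,\dots,V_k$ of {\em points} and a non-empty finite multiset of edges, each having one point in every $V_i$. Its {\em girth} is half the girth of its point--edge incidence graph. Its {\em line graph} $L(T)$ is the intersection graph of its edges. We say that $T$ {\em realizes} a vector $(a_1,\dots,a_k)$ of positive reals if $e(T)\ge a_i|V_i|$ for all $i$, that is, if $V_i$ has average degree at least $a_i$.

Let $\cF$ be a finite family of connected graphs, each with between $2$ and $h$ vertices. A graph is {\em $\cF$-free} if it has no induced subgraph in $\cF$. Call a vector {\em feasible} if it is realized by some $T$ of girth more than $h$ for which $L(T)$ is $\cF$-free. Put
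$$
c(\cF)=\inf\{a_1+\dots+a_k \;:\; k\ge1,\ (a_1,\dots,a_k)\text{ is not feasible}\},
$$
where the infimum of the empty set is $\infty$.

\begin{theorem}\label{thm:general}
For every such family $\cF$, the class of $\cF$-free graphs has capacity $c(\cF)$.
\end{theorem}

The extremal graphs are line graphs of $k$-partite hypergraphs of large girth in which the points of $V_i$ have degree proportional to $a_i$. Any $h$ vertices of such a graph induce a {\em block graph}, that is, a graph in which every cycle spans a clique. So the only members of $\cF$ which put a constraint on $T$ are block graphs, and these are chordal. Here are two families for which the formula is easy to evaluate.

\begin{theorem}\label{thm:values}
\begin{enumerate}
\item For $j\ge1$, graphs with no induced $K_{1,j+1}$ have capacity $4j$.
\item For $r\ge3$, graphs whose components have at most $r$ vertices have capacity $\frac{4r}{r+1}$.
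\end{enumerate}
\end{theorem}

The second item is about clustered colouring. For large $r$, the results of Alon, Ding, Oporowski and Vertigan \cite{ADOV} and of Haxell, Szab\'o and Tardos \cite{HST} place $\chi_\cP(d)$ roughly between $d/4$ and $d/3$; see the survey \cite{Wood}. The use of line graphs of graphs of large girth as examples goes back to \cite{ADOV}.

Capacity describes the worst case over all $n$, and dense graphs can behave differently. In analogy with the function of Erd\H{o}s and Laskar, let $f(n,d)$ be the largest integer such that every graph with $n$ vertices and average degree at most $d$ has an induced chordal subgraph on $f(n,d)$ vertices.

\begin{theorem}\label{thm:dense}
If $d\to\infty$ and $d\le2\sqrt n$, then $f(n,d)=(4+o(1))n/d$. For all $1\le d\le n/2$,
$$
f(n,d)=\Theta\left(\frac nd\cdot\frac{\log n}{\log (n/d)}\right).
$$
\end{theorem}

Erd\H{o}s and Szemer\'edi \cite{ES} proved that there is always a clique or an independent set of this order of magnitude. So the new part of the second statement is the upper bound.

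\subsection{Proof ideas}
The proof of Theorem \ref{thm:general} has three steps. In the first step we pass from $G$ to a random induced subgraph of bounded degree in which all short cycles span cliques. The difficulty is to do this without making the edge density larger. Suppose that a random sample of $G$ contains many short cycles which do not span cliques. Then $G$ has sets of size $O(d)$ which span $\Omega(d^3)$ induced paths on three vertices. We show that such a set can be sampled in a correlated way, so that every vertex is kept with the usual probability but noticeably fewer edges are kept. The density cannot drop forever, so after a bounded number of rounds such sets are rare.

The resulting graph is the line graph of a hypergraph of large girth, whose points are the maximal cliques. After scaling, the sizes of the large cliques at a vertex $v$ form a vector with sum less than $c(\cF)$. This vector is therefore realized by some hypergraph $T_v$. In the second step we select vertices so that the selected set looks like $L(T_v)$ near $v$. In the third step we observe that the whole procedure is local. This allows us to repeat it, in the manner of the R\"odl nibble \cite{Rodl}, and obtain a partition.

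The constants $4$ and $8$ come from the inequality $1-1/a\le a/4$. Perfect graphs have infinitely many forbidden induced subgraphs, so their upper bound needs a separate argument. We use the decomposition theorem of Chudnovsky, Robertson, Seymour and Thomas \cite{CRST}.

\vspace{0.25cm}
Section \ref{sec:general} contains the proof of Theorem \ref{thm:general}. We deduce Theorems \ref{thm:perfect} and \ref{thm:values} in Section \ref{sec:values}, and prove Theorem \ref{thm:dense} in Section \ref{sec:dense}. Logarithms are natural, and $P_3$ is the path on three vertices.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}
We first give the construction. Let $\Gamma(D_1,\dots,D_k)$ be the $k$-partite hypergraph whose edges are the elements of the grid $[D_1]\times\dots\times[D_k]$ and whose $i$th part consists of the grid lines in direction $i$. Each edge is incident to the $k$ lines through it. Points of the $i$th part have degree $D_i$, and two edges share at most one point. It is well known that every finite graph has finite covering graphs of arbitrarily large girth. Applying this to the incidence graph, we get for every $g$ a $k$-partite hypergraph $\Gamma_g(D_1,\dots,D_k)$ with the same degrees and with girth more than $g$.

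Let $\cP$ be the class of $\cF$-free graphs. Suppose that $(a_1,\dots,a_k)$ is not feasible, and let $a$ be its sum. Put $D_i=\lfloor a_id/a\rfloor$, let $G$ be the line graph of $\Gamma_h(D_1,\dots,D_k)$, and let $n=v(G)$. Then $G$ has maximum degree at most $d$, and $|V_i|=n/D_i$. An induced $\cF$-free subgraph of $G$ is the line graph of a hypergraph $T$ with the same parts and with girth more than $h$. So for some $i$ we have $e(T)<a_in/D_i=(a+o(1))n/d$. As $\chi_\cP(G)\ge n/\alpha_\cP(G)$, both $d\cdot\alpha_\cP(d)$ and $d/\chi_\cP(d)$ are at most $a+o(1)$.

We prove the lower bound in a form which also applies to perfect graphs. A $k$-partite hypergraph $T'$ is a {\em partial cover} of $T$ if there is an incidence-preserving map, sending $V_i(T')$ into $V_i(T)$ and edges to edges, under which distinct edges with a common point have distinct images. We call $T$ {\em safe} for $\cP$ if $L(T')\in\cP$ for every partial cover $T'$ of $T$.

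\begin{theorem}\label{thm:lower}
Let $\cP$ be a class and let $c_0>0$. Suppose that every vector of positive reals with sum less than $c_0$ is realized by a safe hypergraph. Then $\alpha_\cP(d)\ge(c_0-o(1))/d$ and $\chi_\cP(d)\le(1/c_0+o(1))d$.
\end{theorem}

To deduce Theorem \ref{thm:general}, we check that $T$ is safe whenever its girth exceeds $h$ and $L(T)$ is $\cF$-free. Let $T'$ be a partial cover of $T$, and let $F$ be a connected induced subgraph of $L(T')$ with at most $h$ vertices. Two vertices at distance $m\ge1$ in $F$ are joined by a path of length $2m\le2h-2$ in the incidence graph of $T'$. This path maps to a non-backtracking walk in the incidence graph of $T$, which has no cycle of length at most $2h$. So the ends of the walk are distinct edges, and they are disjoint if $m\ge2$. Hence $F$ is also an induced subgraph of $L(T)$, and $F\notin\cF$.

The proof of Theorem \ref{thm:lower} takes four lemmas. Call a non-empty vertex set $W$ {\em $(p,\lambda)$-reducible} if there is a random subset $Y\subseteq W$ such that for every $v\in W$,
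$$
\Prob(v\in Y)=p\qquad\text{and}\qquad\sum_{u\in N(v)\cap W}\big(p^2-\Prob(u,v\in Y)\big)\ge\lambda p^2 .
$$
This property depends only on the graph induced on $W$.

We use the following theorem of Erd\H{o}s \cite{Erdos64}. If $N$ is large in terms of $r,b,\gamma$, then every subset of $[N]^r$ of size at least $\gamma N^r$ contains a {\em $b$-box}, meaning a product of $r$ pairwise disjoint sets of size $b$. The first half of the next proof is a simple instance of the principle that graphs far from unions of cliques have large cuts; see \cite{JMTZ} for much stronger results of this kind.

\begin{lemma}\label{lem:dense}
For every $\eta>0$ there is $\delta>0$ such that the following holds for every $L\ge1$ and all $N\ge N_0(\eta,L)$. If $0<p\le L/N$, then every graph with at most $N$ vertices and at least $\eta N^3$ induced copies of $P_3$ has a $(p,\delta N)$-reducible set.
\end{lemma}
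\begin{proof}
A reducible set contains no isolated vertex, so we may add isolated vertices until the vertex set $V$ has size $N$. Let $A$ be the adjacency matrix and put $\rho=\one^TA\one/N^2$. Let $s=\lceil6/\eta\rceil$. A {\em gadget} is a triple of disjoint $s$-sets $I_1,I_2,I_3$ such that $I_2$ is complete to $I_1\cup I_3$ and there is no edge between $I_1$ and $I_3$. By Erd\H{o}s's theorem, we can fix $M=M(\eta)\ge3$ such that every graph with at most $M$ vertices and more than $\eta\binom M3$ induced copies of $P_3$ has a gadget. Put $\delta=1/(3M)$.

Choose $x\in V^M$ uniformly at random. Let $H_x$ be the graph on $[M]$ with adjacency matrix $A_x=(A_{x_ix_j})$. Fix a maximal family of disjoint gadgets in $H_x$, depending only on $H_x$, and let $j_x$ be its size. By maximality, $H_x$ has at most $(\eta+9sj_x/M)\binom M3$ induced copies of $P_3$. The expected number of such copies is at least $6\eta\binom M3$. Hence $s^2\,\E j_x\ge5\eta sM/9\ge3M$.

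For a gadget, the vector $u=\one_{I_1}-\one_{I_2}+\one_{I_3}$ satisfies $u^T(A_x+I)u\le3s^2-4s^2=-s^2$. Let $\sigma\in\{0,\pm1\}^M$ be the sum of these vectors over our family, taken with independent uniform signs. Then
\begin{equation}\label{eq:gain}
\E\,(\one+\sigma)^T(A_x+I)(\one+\sigma)\le\rho M^2+M-s^2\,\E j_x\le\rho M^2-2M .
\end{equation}

Next we spread the weight of each $x_i$ over many vertices. Let $b=\lceil4L\rceil$. There are boundedly many possible graphs $H_x$. So by applying Erd\H{o}s's theorem repeatedly, we can cover all but a $\frac1{2M}$-fraction of $V^M$ by disjoint $b$-boxes, on each of which $H_x$ is constant. If $x$ lies in the box $B_1\times\dots\times B_M$, define $\nu\in\mathbb R^V$ by
$$
\nu=\frac N{Mb}\sum_{i=1}^M(1+\sigma_i)\one_{B_i}.
$$
If $x$ is not covered, put $\nu=0$. In both cases $\nu^TA\nu\le(N/M)^2(\one+\sigma)^T(A_x+I)(\one+\sigma)$. Also,
$$
\E\nu_v=\frac NM\sum_{i=1}^M\Prob(x\text{ is covered and }x_i=v).
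$$
So the vector $w=\one-\E\nu$ is non-negative, and its entries sum to at most $N/(2M)$. Put $\mu=\nu+w$. Then $\E\mu=\one$, and $0\le p\mu_v\le 2L/(Mb)+L/N\le1$ for every $v$. By \eqref{eq:gain},
$$
\E\,\mu^TA\mu\le\E\,\nu^TA\nu+2w^TA\one\le\rho N^2-N^2/M .
$$

Thus the entries of the symmetric matrix $C_{uv}=A_{uv}(1-\E\mu_u\mu_v)$ sum to at least $3\delta N^2$. As long as some row sum is less than $\delta N$, delete that row and the corresponding column. Each deletion lowers the total by less than $2\delta N$, so we stop at a non-empty index set $W$. Given $\mu$, put each $v\in W$ into $Y$ independently with probability $p\mu_v$. This shows that $W$ is $(p,\delta N)$-reducible.
\end{proof}

It is important that $\delta$ does not depend on $L$. Call a graph a {\em $g$-block graph} if every cycle of length at most $g$ spans a clique. For $j\ge4$, a {\em bad $j$-cycle at $v$} is a sequence $(v_1,\dots,v_{j-1})$ such that $v,v_1,\dots,v_{j-1}$ is a cycle and $v_1v_3$ is not an edge. A graph with no bad $j$-cycle for any $j\le g$ is a $g$-block graph. Indeed, in a cycle of length between $4$ and $g$ any one vertex can then be skipped, and we can use induction on the length.

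\begin{lemma}\label{lem:cycles}
For all $g\ge4$ and $0<\beta\le1$ there is $\delta>0$ such that the following holds for every $L\ge1$ and all $D\ge D_0(g,\beta,L)$. Let $H$ have maximum degree at most $D$, and suppose that for some $j\le g$ there are more than $\beta D^{j-1}$ bad $j$-cycles at $v$. Then the ball of radius $g$ around $v$ contains an $(L/D,\delta D)$-reducible set.
\end{lemma}
\begin{proof}
Let $w_i(u)$ be the number of walks of length $i$ from $v$ to $u$. Then $w_i(u)\le D^{i-1}$ and $\sum_uw_i(u)\le D^i$. Let $B$ be the set of all $u$ with $w_i(u)\ge\beta D^{i-1}/4$ for some $1\le i\le g$. Then $B$ lies in the ball, contains $N(v)$, and has size at most $4gD/\beta$.

At most $D^2\cdot\beta D^{j-3}/4$ of the bad $j$-cycles have $v_2\notin B$, and at most $D^3\cdot\beta D^{j-4}/4$ have $v_3\notin B$. In the others, $v_1v_2v_3$ is an induced path in $B$. Each such path arises at most $2D^{j-4}$ times, so $B$ spans at least $\beta D^3/4$ induced copies of $P_3$. Now apply Lemma \ref{lem:dense} to $H[B]$ with $N=\lceil4gD/\beta\rceil$, with $\eta=\frac\beta4(\frac\beta{5g})^3$, and with $5gL/\beta$ in place of $L$.
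\end{proof}

For the bound on $\chi_\cP$ we must keep track of dependence. Give every vertex of $G$ an independent random {\em seed}, which is an infinite sequence of independent uniform variables. A random choice attached to a vertex set is made with a fresh part of the seed of its first vertex, in some fixed order. All other choices follow fixed rules. A random set or colouring is {\em local} if its value at each vertex $v$ is determined by the seeds within distance $R$ of $v$ in $G$, where $R$ depends neither on $G$ nor on its degrees.

\begin{lemma}\label{lem:sparsify}
For all $0<\eps<1/5$ and integers $K\ge1$, $g\ge4$ there is $\ell$ such that the following holds for all large $\Delta$. Let $G$ have maximum degree at most $\Delta$, and put $q=\eps K/\Delta$. Then there are local random sets $U_1,\dots,U_\ell\subseteq V(G)$ such that for every $t\in[\ell]$ and $v\in V(G)$:
\begin{enumerate}
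\item $G[U_t]$ is a $g$-block graph with maximum degree at most $K$, and it comes with a local proper $(K+1)$-colouring;
\item $\Prob(v\in U_t)\le q$ and $\frac1\ell\sum_{i=1}^\ell\Prob(v\in U_i)\ge(1-5\eps)q$;
\item $\sum_{u\in N(v)}\Prob(u,v\in U_t)\le q^2d(v)$;
\item $|N(v)\cap U_t|\le\Delta^{1/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=\eps/(gK^g)$, take $\delta$ from Lemma \ref{lem:cycles}, and let $\ell=\lceil1/\delta\rceil$. Choose constants $K=D_{\ell+1}<D_\ell<\dots<D_1$ such that $D_t\ge D_0(g,\beta,D_{t+1})$. Put $q_t=\eps D_t/\Delta$. We construct random sets $X_1\supseteq\dots\supseteq X_{\ell+1}$ with $\Prob(v\in X_t)=q_t$ for every $v$.

Put each vertex into $X_1$ independently with probability $q_1$, and give it a uniformly random {\em label} from $[Z]$, where $Z$ is a large constant. Call $v\in X_1$ {\em spoiled} if another vertex with the same label lies within distance $2g$ of $v$ in $G[X_1]$, or if some neighbour of $v$ in $G$ has more than $\Delta^{1/4}$ neighbours in $X_1$. Given $v\in X_1$, the first event has probability at most $2gD_1^{2g}/Z$. The second has probability at most $\Delta D_1^m/m!$, where $m=\lfloor\Delta^{1/4}\rfloor$. Since $q_\ell/q_1$ is a constant, we can choose $Z$ so that $\Prob(v\text{ is spoiled})\le\eps q_\ell$ for all large $\Delta$.

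Suppose that $X_t$ is given, where $t\le\ell$. Let $H_t$ be the graph induced by those vertices of $X_t$ which are not spoiled and have at most $D_t$ neighbours in $X_t$. Put $p=D_{t+1}/D_t$. Choose a maximal family of disjoint $(p,\delta D_t)$-reducible sets, each contained in a ball of radius $g$ in $H_t$. To do this locally, go through the labels in order. Each vertex of $H_t$ with the current label adds reducible subsets of its ball, disjoint from those chosen before, for as long as it can. Balls treated at the same time are disjoint, because their centres are not spoiled.

Let $W_t$ be the union of the family. Form $X_{t+1}$ by taking the random subset $Y$ from each member of the family and keeping each vertex of $X_t\setminus W_t$ with probability $p$, all independently. Then $\Prob(v\in X_{t+1})=pq_t=q_{t+1}$. Define
$$
\phi_t(v)=q_t^{-2}\sum_{u\in N(v)}\Prob(u,v\in X_t).
$$
We have $\phi_1(v)=d(v)\le\Delta$. By the definition of a reducible set,
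$$
0\le\phi_{t+1}(v)\le\phi_t(v)-\frac{\delta D_t\,\Prob(v\in W_t)}{q_t^2}=\phi_t(v)-\frac{\delta\Delta}{\eps}\cdot\frac{\Prob(v\in W_t)}{q_t}.
$$
It follows that $\phi_t(v)\le d(v)$ for all $t$, and that
\begin{equation}\label{eq:rare}
\sum_{t=1}^\ell\frac{\Prob(v\in W_t)}{q_t}\le\frac\eps\delta\le\eps\ell .
\end{equation}
By Markov's inequality, the probability that $v$ lies in $X_t$ and has more than $D_t$ neighbours there is at most $q_t^2\Delta/D_t=\eps q_t$. So $\Prob(v\in H_t)\ge(1-2\eps)q_t$.

Let $U_t'$ contain each vertex of $H_t-W_t$ independently with probability $K/D_t=q/q_t$. Then $\Prob(v\in U'_t)\le q$, and by \eqref{eq:rare} the average of this probability over $t$ is at least $(1-3\eps)q$. Items 3 and 4 hold for $U_t'$. Obtain $U_t$ from $U_t'$ by deleting every vertex which has degree more than $K$ in $G[U_t']$, and every vertex at which $G[U_t']$ has a bad $j$-cycle with $j\le g$.

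A vertex $v$ is deleted for the first reason with probability at most $q^2\Delta/K=\eps q$. By Lemma \ref{lem:cycles} and the maximality of our family, $H_t-W_t$ has at most $\beta D_t^{j-1}$ bad $j$-cycles at any vertex. So $v$ is deleted for the second reason with probability at most $q\sum_{j\le g}\beta K^{j-1}\le\eps q$. This proves Item 2. Finally, colour $G[U_t]$ greedily in the order of the labels, noting that adjacent vertices have different labels. The construction has a bounded number of steps, each of which looks a bounded distance away, so it is local.
\end{proof}

In the next lemma we select vertices one at a time, dividing the desired probability of each choice by the probability that this choice is possible. This device is familiar from online edge colouring of locally tree-like graphs \cite{KLSST}.

\begin{lemma}\label{lem:round}
Let $\cP$ and $c_0$ be as in Theorem \ref{thm:lower}, let $0<c<c_0$ and $\zeta>0$, and let $K$ be a large enough integer. Let $H$ be a $(2K+1)$-block graph with maximum degree at most $K$, given with a proper $(K+1)$-colouring. Then there is a random set $S$ with $H[S]\in\cP$ such that for every $v\in V(H)$,
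$$
\Prob(v\in S)=x_v:=\frac{c}{d_H(v)+\zeta K}.
$$
Whether $v\in S$ is determined by the coloured graph and the seeds within distance $O(K)$ of $v$.
\end{lemma}
\begin{proof}
In this proof, ``clique'' means maximal clique. If two cliques $Q,Q'$ shared two vertices, then every $u\in Q\setminus Q'$ and $u'\in Q'\setminus Q$ would lie on a common $4$-cycle, so $Q\cup Q'$ would be complete. Hence every edge lies in exactly one clique. Moreover, all edges of a cycle of length at most $2K+1$ lie in the same clique. Therefore the vertex--clique incidence graph has no cycle of length at most $4K+2$.

Call a clique $Q$ {\em small} if $|Q|\le\zeta K/(2c)$, and {\em large} otherwise. A small clique satisfies $\sum_{u\in Q}x_u\le1/2$. Since $\sum_{Q\ni v}(|Q|-1)=d_H(v)\le K$, every vertex lies in at most $k_0:=\lceil4c/\zeta\rceil$ large cliques. Fix $\theta>0$ with $(1+\theta)c+k_0\theta<c_0$. There are finitely many vectors with at most $k_0$ entries, all positive multiples of $\theta$, whose sum is less than $c_0$. Realize them by pairwise disjoint safe hypergraphs, and let $\Omega$ be the set of all points of these hypergraphs. Note that $\Omega$ does not depend on $K$.

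Let $Q_1,\dots,Q_k$ be the large cliques at a vertex $v$. Then $\sum_ix_v|Q_i|\le x_v(d_H(v)+k_0)\le c$. Round each $(1+\theta)x_v|Q_i|$ up to a multiple of $\theta$. This gives one of the above vectors. Let $T_v$ be its hypergraph, and write $V(v,Q_i)$ for the $i$th part of $T_v$. If $k=0$, let $T_v$ consist of one empty edge. Put $r_v=x_v/e(T_v)$. For every large clique $Q\ni v$ we have $e(T_v)\ge(1+\theta)x_v|Q|\,|V(v,Q)|$. Hence every large clique $Q$ satisfies
$$
\sum_{u\in Q}r_u|V(u,Q)|\le\frac1{1+\theta}.
$$
So we can choose a random point $\psi(Q)\in\Omega$ such that for every $y\in\Omega$,
\begin{equation}\label{eq:image}
\Prob(\psi(Q)=y)\ge\kappa+\sum_{u\in Q:\ y\in V(u,Q)}r_u,\qquad\text{where }\kappa:=\frac{\theta}{(1+\theta)|\Omega|}.
\end{equation}
Make these choices independently for all large cliques.

Now go through the colour classes in order. Each vertex $v$ is either rejected, or selected and given a {\em role} $f\in E(T_v)$. A small clique $Q\ni v$ {\em permits} $f$ if no earlier vertex of $Q$ was selected. A large clique $Q\ni v$ {\em permits} $f$ if $\psi(Q)$ is the point of $f$ in $V(v,Q)$ and no earlier vertex of $Q$ has role $f$. Let $\lambda(v,f)$ be the unconditional probability that all cliques at $v$ permit $f$. Each role $f$ which all these cliques permit is given to $v$ with probability $r_v/\lambda(v,f)$. With the remaining probability, $v$ is rejected.

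\begin{claim}\label{claim:round}
We have $\lambda(v,f)\ge x_v$ for all $v$ and $f$. Hence the process is well defined, and $v$ gets each role with probability exactly $r_v$.
\end{claim}
\begin{proof}
Suppose that the claim holds for the earlier vertices. The outcome at a vertex depends on its own random choice, on the values of $\psi$ at its cliques, and on the outcomes at its earlier neighbours. There are at most $K$ colours before that of $v$. So the event that $Q$ permits $f$ depends only on choices made at vertices and cliques which are joined to $Q$ in the incidence graph by a walk of length at most $2K$ avoiding $v$. For different cliques at $v$ these sets of choices are disjoint, as there is no cycle of length at most $4K+2$. So the events are independent.

A small clique $Q$ contains at most one selected vertex. So it permits $f$ with probability $1-z$, where $z\le1/2$ is the sum of $x_u$ over its earlier vertices. We have $1-z\ge4^{-z}$ and $\sum_{u\in N(v)}x_u\le c/\zeta$. Hence the small cliques together contribute a factor of at least $4^{-c/\zeta}$.

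Let $Q$ be large, and let $y$ be the point of $f$ in $V(v,Q)$. For each earlier $u\in Q$, consider the event that $\psi(Q)=y$ and $u$ has role $f$. These events are disjoint. If $y\notin V(u,Q)$, the event is empty. If $y\in V(u,Q)$, then $T_u=T_v$, and $u$ can have role $f$ only when $\psi(Q)=y$, so the event has probability $r_u$. By \eqref{eq:image}, $Q$ permits $f$ with probability at least $\kappa$. Altogether, $\lambda(v,f)\ge\kappa^{k_0}4^{-c/\zeta}\ge c/(\zeta K)\ge x_v$, as $K$ is large.
\end{proof}

Let $S$ be the set of selected vertices, so that $\Prob(v\in S)=x_v$. The proof of Claim \ref{claim:round} computes $\lambda(v,f)$ exactly from a ball of bounded radius around $v$. This gives the last assertion of the lemma.

It remains to show that every component $C$ of $H[S]$ with at least two vertices is in $\cP$. Adjacent selected vertices $u,v$ share a large clique $Q$, and $\psi(Q)$ is a point of both $T_u$ and $T_v$. So all $v\in C$ have the same hypergraph $T_v=T$. Let $T'$ have as its points the large cliques meeting $C$, with $Q$ placed in the $i$th part if $\psi(Q)\in V_i(T)$. For each $v\in C$, let the large cliques at $v$ form an edge of $T'$. Then $C=L(T')$, and the map $\psi$ together with the roles makes $T'$ a partial cover of $T$. As $T$ is safe, $C\in\cP$.
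\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $c<c_0$ and a small $\eps>0$. Take $K$ from Lemma \ref{lem:round} with $\zeta=\eps^2$, and put $g=2K+1$. Let $G$ have maximum degree at most $\Delta$, where $\Delta$ is large. Take $U_1,\dots,U_\ell$ from Lemma \ref{lem:sparsify}, and apply Lemma \ref{lem:round} to each $G[U_t]$. We get local random sets $S_t\subseteq U_t$ with $G[S_t]\in\cP$. Let $(U,S)=(U_t,S_t)$ for a uniformly random $t$. By Cauchy--Schwarz and Items 2 and 3 of Lemma \ref{lem:sparsify},
\begin{equation}\label{eq:marginal}
\Prob(v\in S)=\E\left[\frac{c\cdot 1_{v\in U}}{|N(v)\cap U|+\eps^2K}\right]\ge\frac{c\,\Prob(v\in U)^2}{q^2d(v)+q\eps^2K}\ge\frac{(1-5\eps)^2c}{d(v)+\eps\Delta}.
\end{equation}

Consider first a graph with $n$ vertices and average degree at most $d$. Put $\Delta=d/\sqrt\eps$ and delete the at most $\sqrt\eps n$ vertices of degree more than $\Delta$. Summing \eqref{eq:marginal} over the remaining graph and using convexity, we get
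$$
\E|S|\ge(1-5\eps)^2c\cdot\frac{(1-\sqrt\eps)^2}{1+\sqrt\eps}\cdot\frac nd .
$$
Letting $\eps\to0$ and $c\to c_0$ proves the bound on $\alpha_\cP(d)$.

For the bound on $\chi_\cP(d)$, put $c'=(1-5\eps)^2c/(1+\eps)$, so that the right-hand side of \eqref{eq:marginal} is at least $c'/\Delta$. Take $\lceil\eps\Delta/(c'\ell)\rceil$ independent copies of each $S_t$. A given vertex lies in none of them with probability at most $e^{-\eps}\le1-\eps+\eps^2/2$. By Item 4 of Lemma \ref{lem:sparsify}, changing one of these $O(\Delta)$ sets changes the number of uncovered neighbours of a vertex $v$ by at most $\Delta^{1/4}$. So by the bounded differences inequality, this number exceeds $(1-\eps+\eps^2)\Delta$ with probability $e^{-\Omega(\sqrt\Delta)}$. By locality, each such event is mutually independent of all but $\Delta^{O(1)}$ of the others. By the Lov\'asz Local Lemma, we can avoid all of them.

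Thus we can remove at most $\eps\Delta/c'+\ell$ sets, each inducing a graph in $\cP$, and be left with maximum degree at most $(1-\eps+\eps^2)\Delta$. Start with $\Delta=d$, repeat until $\Delta$ falls below a constant, and colour the rest properly. The number of sets used is at most
$$
\frac{\eps d}{c'}\sum_{i\ge0}(1-\eps+\eps^2)^i+O(\log d)=\frac{d}{(1-\eps)c'}+O(\log d).
$$
Since $\cP$ is hereditary, the sets can be made disjoint. Again let $\eps\to0$ and $c\to c_0$.
\end{proof}

\section{Proof of Theorems \ref{thm:perfect} and \ref{thm:values}}\label{sec:values}
All the lower bounds come from one family of hypergraphs. For $r\ge2$ and $J\subseteq[k]$, let $T_{J,r}=\Gamma(D_1,\dots,D_k)$, where $D_i=r$ for $i\in J$ and $D_i=1$ otherwise. Write $z^+=\max\{z,0\}$.

\begin{lemma}\label{lem:realize}
Suppose that $0<a_i<r$ for all $i$ and $\sum_i(1-1/a_i)^+<j(1-1/r)$. Then $(a_1,\dots,a_k)$ is realized by a disjoint union of hypergraphs $T_{J,r}$ with $|J|\le j$. The hypotheses hold for large $r$ whenever $\sum_ia_i<4j$.
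\end{lemma}
\begin{proof}
Choose rationals $z_i\in[0,1]$ with $z_i(1-1/r)\ge(1-1/a_i)^+$ and $\sum_iz_i\le j$. The vertices of the polytope $\{z\in[0,1]^k:\sum_iz_i\le j\}$ are the vectors $\one_J$ with $|J|\le j$. So $z$ is a rational convex combination of them. Take a disjoint union $T$ in which the fraction of edges lying in copies of $T_{J,r}$ equals the coefficient of $\one_J$. Then $|V_i|/e(T)=1-z_i+z_i/r\le1/a_i$. The last assertion follows from $1-1/a\le a/4$.
\end{proof}

Let $T'$ be a connected partial cover of such a union. It is a partial cover of a single $T_{J,r}$. So its points have degree at most $r$, those outside the parts indexed by $J$ have degree at most $1$, and two edges share at most one point. Hence $L(T')$ has no induced $K_{1,j+1}$. If $j=1$, it is a clique with at most $r$ vertices. If $j=2$, it is the line graph of a bipartite graph, and so it is perfect. Thus the union is safe for the corresponding classes.

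\begin{proof}[Proof of Theorem \ref{thm:values}]
For Item 1, let $T$ be $2j$-partite with girth more than $3$, and suppose that $L(T)$ has no induced $K_{1,j+1}$. Then every edge has at most $j$ points which lie in other edges. So $T$ has at least $j\cdot e(T)$ points, and it cannot realize $(a,\dots,a)$ with $a>2$. Hence the capacity is at most $4j$. Lemma \ref{lem:realize} and Theorem \ref{thm:lower} give the matching lower bound.

For Item 2, let $T$ be $2$-partite with girth more than $r+1$, and suppose that its components have at most $r$ edges. Then $T$ is a forest with at least $\frac{r+1}re(T)$ points. So $(a,a)$ is not feasible for $a>\frac{2r}{r+1}$. Conversely, suppose that $\sum_ia_i<\frac{4r}{r+1}\le r$, and let $m$ be the number of entries larger than $1$. If $m\le1$ then clearly $\sum_i(1-1/a_i)^+<1-1/r$. If $m\ge2$ then by convexity
$$
\sum_i(1-1/a_i)^+<m-\frac{m^2(r+1)}{4r}\le1-\frac1r,
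$$
as the middle expression is decreasing for $m\ge2$. So Lemma \ref{lem:realize} applies with $j=1$, and Theorem \ref{thm:lower} completes the proof.
\end{proof}

For the upper bound on perfect graphs we use the decomposition theorem of \cite{CRST}, in the following slightly weakened form. A {\em $2$-join} is a partition of the vertex set into $X_1,X_2$ with $|X_i|\ge3$, together with disjoint non-empty sets $A_i,B_i\subseteq X_i$, such that the edges between $X_1$ and $X_2$ are exactly the pairs in $A_1\times A_2$ and $B_1\times B_2$.

\begin{theorem}[\cite{CRST}]\label{thm:CRST}
Every perfect graph $H$ satisfies one of the following.
\begin{enumerate}
\item $H$ or its complement is bipartite or is the line graph of a bipartite graph.
\item $H$ is a double split graph or has a proper homogeneous pair.
\item $H$ or its complement has a $2$-join.
\item There is a set $X$ such that both $H-X$ and the complement of $H[X]$ are disconnected.
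\end{enumerate}
\end{theorem}

About Item 2 we need only two facts, both immediate from the definitions in \cite{CRST}. A double split graph has a dominating set of size $2$. A proper homogeneous pair $(A,B)$ gives vertices $a,a'\in A$ and $b\in B$, with $b$ adjacent to $a$ but not to $a'$, and two further vertices complete to $A$, one of which is complete to $B$. These five vertices form a cycle which does not span a clique.

\begin{lemma}\label{lem:perfect}
Let $d\ge1$, $\eps>0$ and $g\ge8d/\eps+10d$. Let $T$ be a $4$-partite hypergraph of girth more than $g$ such that $L(T)$ is perfect and has maximum degree at most $d$. Then $T$ has at least $(2-\eps)e(T)$ points.
\end{lemma}
\begin{proof}
For a set $F$ of edges, let $\Psi(F)$ be $2|F|$ minus the number of points covered by $F$. If the lemma fails, there is a minimal set $F$ with
$$
\Psi(F)>\max\{0,\eps|F|-8d\}.
$$
Let $H$ be the line graph of $F$. Every edge in $F$ has at least three points which lie in other edges of $F$, since otherwise deleting it would not decrease $\Psi$. So $H$ has an induced $K_{1,3}$. As $\Psi(F)>0$, some point lies in three edges of $F$, so $H$ has a triangle.

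\begin{claim}\label{claim:large}
If $H[X]$ has at most two components and $Y$ is a component of $H-X$, then $|X|+|Y|>g$.
\end{claim}
\begin{proof}
Otherwise, the incidence graph of $X\cup Y$ is a forest. Every member of $Y$ has three points which lie in other members of $X\cup Y$. Fix $u\in Y$. At least three branches of the forest at $u$ contain a member of $X\cup Y$. In each of them, a member farthest from $u$ shares only one of its points with other members, so it belongs to $X$. We obtain three different components of $H[X]$, a contradiction.
\end{proof}

Taking $X=\emptyset$ gives $|F|>10d$. So $H$ has no dominating set of size at most $4$. We now go through Theorem \ref{thm:CRST}. The graph $H$ is neither bipartite nor a line graph of a graph. If its complement were bipartite, then two vertices would dominate $H$. If its complement were a line graph, and hence free of induced $K_{1,3}$, then every triangle would dominate $H$. Item 2 is excluded by the two facts above, since $H$ is a $5$-block graph. If the complement had a $2$-join, then one vertex from each of $A_1,B_1,A_2,B_2$ would dominate $H$.

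In the two remaining cases there is a set $X$ with $|X|\le4d$ such that $H[X]$ has at most two components and $H-X$ is disconnected. Indeed, in Item 4 the graph $H[X]$ has a spanning complete bipartite subgraph, so it is connected and $|X|\le2d$. If $H$ has a $2$-join, assume that $|X_2|\ge|X_1|$, pick $a\in A_1$ and $b\in B_1$, and take $X=A_2\cup B_2\cup\{a,b\}$. This set is spanned by two stars. It separates $X_1\setminus X$ from $X_2\setminus X$, and these are non-empty because $|X_1|\ge3$ and $|X_2|>5d$.

By Claim \ref{claim:large}, every component $Y$ of $H-X$ has $|Y|\ge8d/\eps$. So $\Psi(Y)\le\eps|Y|-8d$ by the minimality of $F$. There are at least two components, and they cover disjoint sets of points. Hence
$$
\Psi(F)\le2|X|+\sum_Y\Psi(Y)\le8d+\eps|F|-16d,
$$
contrary to the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
The line graph of $K_{D,D}$ has $D^2$ vertices and degree $2D-2$. Its induced chordal subgraphs are line graphs of forests, so they have fewer than $2D$ vertices. Taking $D=\lfloor d/2\rfloor$ gives the upper bound $4$.

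Next, take $D=\lfloor d/4\rfloor$ and $g$ as in Lemma \ref{lem:perfect}, and let $G$ be the line graph of $\Gamma_g(D,D,D,D)$. If $G$ has $n$ vertices, then this hypergraph has $4n/D$ points. So by Lemma \ref{lem:perfect}, every induced perfect subgraph of $G$ has at most $\frac{4n}{(2-\eps)D}$ vertices. This gives the upper bound $8$.

The lower bounds, for disjoint unions of cliques and for line graphs of bipartite graphs, follow from Theorem \ref{thm:lower} and Lemma \ref{lem:realize} with $j=1$ and $j=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}
Suppose that $2\le d\le2\sqrt n$, and put $D=\lfloor d/2\rfloor$. As $D\le n/D$, there is a bipartite graph with $n$ edges, $2\lceil n/D\rceil$ vertices and maximum degree at most $D$. Its line graph shows that $f(n,d)\le2\lceil n/D\rceil$. Together with Theorem \ref{thm:perfect}, this proves the first statement.

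For the second statement, put $N=n/d$. We may assume that $n$ is large. We start with the upper bound. Since $f(n,d)$ is non-increasing in $d$, we may assume here that $N$ is large too. Put
$$
k=2\left\lceil\frac{36\log n}{\log N}\right\rceil,\qquad s=\lceil2kN\rceil,\qquad t=4s,\qquad\omega=\lceil4\sqrt N\log n\rceil+1 .
$$
Take $k$ disjoint parts of $s$ points each. Every vertex independently picks one uniformly random point from every part. Every pair of vertices is {\em erased} independently with probability $N^{-1/2}$. Join two vertices in $G$ if they share a point and their pair is not erased. The expected average degree is at most $nk/s\le d/2$, so the average degree is at most $d$ with probability at least $1/2$. The probability that $G$ contains $K_\omega$ is at most $n^\omega\exp(-\binom\omega2/\sqrt N)\le n^{-\omega}$.

Fix a sequence $v_1,\dots,v_t$ of distinct vertices, and expose them in order. Let $E_i$ be the event that all of the following hold:
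\begin{itemize}
\item $v_1,\dots,v_{i-1}$ induce a chordal graph with no $K_\omega$;
\item the earlier neighbours of $v_i$ form a clique;
\item at least $k/2$ points of $v_i$ were picked by earlier vertices.
\end{itemize}
There are only $ks$ points, so the last condition fails for at most $2s=t/2$ indices. Every chordal graph has an ordering in which the earlier neighbours of each vertex form a clique. So if $G$ has no $K_\omega$ and has an induced chordal subgraph on $t$ vertices, then for some sequence at least $t/2$ of the events $E_i$ occur.

We bound the probability of $E_i$ given the past, which we may assume satisfies the first condition. The earlier vertices span at most $t$ maximal cliques. Fix one, $Q$, which is to contain all earlier neighbours of $v_i$. Fix also $k/2$ parts in which $v_i$ is to pick an old point, and expose these parts one at a time. Call the first vertex which picked an old point its {\em owner}. In each of these parts, the owner $u$ of the point of $v_i$ must lie in $Q$, or be an owner met in a previous part, or else the pair $uv_i$ must be erased. In the last case this pair has not been exposed before. So each part succeeds with conditional probability at most
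$$
\frac{\omega+k}s+\frac1{\sqrt N}\le\frac{\log N+2}{\sqrt N}\le\frac{N^{-1/3}}4 .
$$
Hence $E_i$ has conditional probability at most $t\,2^k(N^{-1/3}/4)^{k/2}=tN^{-k/6}\le N^{-k/12}\le n^{-6}$. Here we used $t\le12kN$ and $k\ge72$. The probability that at least $t/2$ of the events occur for some sequence is therefore at most $n^t2^tn^{-3t}$. It follows that $f(n,d)<t=O(N\log n/\log N)$.

For the lower bound we give the exchange argument of Erd\H{o}s and Szemer\'edi \cite{ES}, which is short in our setting. Let $G$ have average degree at most $d$. Let $V'$ be the set of vertices of degree at most $2d$, so that $|V'|\ge n/2$. Let $I\subseteq V'$ be a largest set inducing a disjoint union of cliques. Put $m=|I|$ and $j=\lfloor8m/N\rfloor$. At most $n/4$ vertices have more than $j$ neighbours in $I$.

Suppose that $4^j$ vertices of $V'\setminus I$ have the same neighbourhood $J$ in $I$, where $|J|\le j$. By Ramsey's theorem, they contain a clique or an independent set of size $j+1$. Replacing $J$ by this set contradicts the choice of $I$. Therefore
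$$
\frac n4-m\le4^j\sum_{i\le j}\binom mi\le(4N)^j\left(1+\frac1N\right)^m\le N^{26m/N},
$$
using $N\ge2$. So either $m\ge n/8$ or $m\ge\frac{N\log(n/8)}{26\log N}$. As $N\le n$, in both cases $m=\Omega(N\log n/\log N)$. \qed

\section{Concluding remarks}
We have shown that the capacity exists for classes with finitely many forbidden induced subgraphs, for chordal graphs and for perfect graphs. Theorem \ref{thm:lower} gives a lower bound for every class, but we do not have a matching upper bound in general.

\begin{problem}
Does every hereditary class which is closed under disjoint unions have a capacity?
\end{problem}

Our error terms are poor, because Erd\H{o}s's theorem is applied in every round of Lemma \ref{lem:sparsify}. In particular, when $c(\cF)=\infty$, as for $\cF=\{C_4\}$, we do not know how fast $d\cdot\alpha_\cP(d)$ grows. It would also be interesting to find the asymptotics of $f(n,n^\gamma)$ for $1/2<\gamma<1$, where Theorem \ref{thm:dense} gives only the order of magnitude.

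\end{document}
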